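\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{mathtools,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Flat}{\mathcal{F}}
\newcommand{\BF}{\mathcal{BF}}
\newcommand{\Cyl}{\mathcal{C}}
\newcommand{\Mb}{\mathbf{M}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\graph}{graph}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Boundary regularity for the Brakke flow\\ via an approximate mean value formula}
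\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and direct proof of Gasparetto's $\eps$-regularity theorem for Brakke flows with boundary. Huisken's monotonicity formula, applied with two affine weights to the flow together with its mirror image, shows that the height almost equals its own Gaussian average. A Taylor expansion of this average improves the flatness. The proof uses no Harnack inequality, no compactness theorem and no interior regularity theorem. It also gives the optimal H\"older exponent and removes the assumption on the density.
\end{abstract}

\section{Introduction}

The purpose of this note is to give an elementary proof of the boundary regularity theorem for the mean curvature flow obtained by Gasparetto in \cite{Gas}. The theorem concerns \emph{integral Brakke flows with boundary}, White's extension \cite{Whi} of Brakke's weak solutions \cite{Bra} to $m$-dimensional surfaces in $\RR^d$ that span a fixed submanifold $\Gamma$. The boundary condition asks that the singular part of the first variation be at most $\Hc^{m-1}\llcorner\Gamma$. Here is an informal version of the result; the precise one is Theorem \ref{thm:final}.

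\begin{theorem}[$\eps$-regularity]\label{thm:intro}
Let $\{M_t\}_{t\in[-\Lambda,0]}$ be an integral Brakke flow in $B_1$ with boundary $\Gamma$, and let $S^+$ be a half-plane whose edge contains the origin. Suppose that:
\begin{enumerate}
\item the flow reaches the origin at time $0$;
\item its mass is at most $E_0$;
\item it stays within distance $\eps$ of $S^+$, and $\Gamma$ passes through the origin and is $\eps$-close in $C^{1,\alpha}$ to the edge of $S^+$.
\end{enumerate}
If $\eps$ is small, depending on $E_0$, $\Lambda$ and $\alpha$, then in a backward neighborhood of $(0,0)$ of definite size the flow is a graph with boundary $\Gamma$, and its $C^{1,\alpha}$ norm is at most a constant times $\eps$.
\end{theorem}

This is somewhat stronger than \cite[Theorem 7.1]{Gas}. There, $\Lambda$ is a particular small number, the Gaussian density at time $-\Lambda$ is assumed to be at most $3/4$, and the graph is $C^{1,\beta}$ for some small $\beta$.

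The proof rests on one observation, which we describe first for a flow without boundary and without cut-off functions. Let $\ell$ be an affine function, such as a component of the height, with $|\ell|\le\lambda$ on the flow. Let $X=(x,t)$ be a point of the flow and let $\Psi_X$ be the backward heat kernel with pole at $X$. Both $\lambda+\ell$ and $\lambda-\ell$ are non-negative on the flow, so for $a<t$ the weighted monotonicity formula gives
\[
\lambda\pm\ell(x)\le\int(\lambda\pm\ell)\,\Psi_X\,dM_a .
\]
If $\int\Psi_X\,dM_a\le1+\delta$, the two inequalities combine into an \emph{approximate mean value formula}:
\begin{equation}\label{eq:idea}
|\ell(x)-h(X)|\le\delta\lambda,\qquad\text{where}\quad h(X)=\int\ell\,\Psi_X\,dM_a .
\end{equation}
However rough $M_a$ may be, $h$ is smooth and its derivatives are of order $\lambda$. Subtracting from $\ell$ the first order Taylor polynomial of $h$, we obtain an affine function of size $C(\delta+\theta^2)\lambda$ on the flow at scale $\theta$. This is the improvement of flatness.

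Near $\Gamma$ we apply the same argument to the sum of the flow and its reflection across a tangent plane of $\Gamma$. The two boundary terms in the monotonicity formula cancel up to an integrable error, and a half-plane doubles to a plane, which has density one. A standard iteration and one explicit barrier, which excludes holes, complete the proof.

The interior regularity theorem is due to Brakke \cite{Bra}; proofs by Lipschitz approximation and blow-up, in the spirit of Allard \cite{All72}, are in \cite{KT,ST}. The proof of the boundary theorem in \cite{Gas} follows the viscosity method of Savin \cite{Sav}. It combines a maximum principle, a boundary barrier, a Harnack inequality based on the measure estimate of \cite{Wan}, a comparison between the mass and the Hausdorff measure of the space-time track, compactness of Brakke flows, boundary estimates for the heat equation, and the interior regularity theory. Formula \eqref{eq:idea} takes the place of all of these.

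The work closest to ours is that of De Philippis, Gasparetto and Schulze \cite{DGS} on the interior theorem, and we owe to it the idea of controlling the oscillation of the height by a weighted monotonicity formula. There the formula yields a Harnack inequality, which is then fed into a compactness and viscosity argument. Our point is that, when the density is close to one, the formula yields the improvement of flatness by itself.

The remaining ingredients are classical. The weighted form of Huisken's formula \cite{Hui} goes back to Ecker and Huisken \cite{EH}; see also \cite{Eck}. Smoothed versions of the height already appear in \cite{Bra}. Reflection across a straight boundary is due to Allard \cite{All75}, and reflected monotonicity formulas are a standard tool for free boundary problems \cite{GJ,Ede}. That the boundary condition forces a limiting half-plane to have multiplicity one is observed in \cite[Section 4.2]{Gas}; Proposition \ref{prop:density} makes this quantitative.

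\subsection{Structure of the paper}
Section \ref{sec:notation} fixes the setting. Section \ref{sec:mono} contains the reflected monotonicity formula, from which the improvement of flatness is derived in Section \ref{sec:IOF}. The regularity theorem is proved in Section \ref{sec:final}. Appendix \ref{app:perp} reproves the known fact that the conormal is orthogonal to $\Gamma$, so that only textbook results are used without proof.

\section{Preliminaries, notation and definitions}\label{sec:notation}

We fix integers $1\le m\le d$ and $\alpha\in(0,1)$. Constants that depend only on $m,d,\alpha$ are called \emph{universal} and are denoted by $C$ or $c$. Constants that may also depend on $E_0$ and $\Lambda$ are denoted by $C_*$. The number $\eps>0$ is always smaller than a suitable universal constant.

\subsection{Space-time and subspaces}
For $X=(x,t)$ and $Y=(y,s)$ in $\RR^d\times\RR$ we set
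\[
\rho(X,Y)=|x-y|+|t-s|^{1/2},\qquad Q_r(X)=B_r(x)\times(t-r^2,t+r^2),
\]
and we omit the center when it is the origin. Note that these cylinders are two-sided in time.

A linear subspace is identified with the orthogonal projection onto it. We write $A:B$ for the scalar product of matrices and $\dive_TF=T:\nabla F$. Let $S$ be the span of $\e_1,\dots,\e_m$, let $S^+=S\cap\{x_m>0\}$ and let $\Gamma_0=S\cap\{x_m=0\}$. We write $x'=Sx$, $x''=\Gamma_0x$ and $X'=(x',t)$. Balls in $S$ are denoted by $B^m_r$, and $\Cyl_r=\{x\in\RR^d\colon|x'|<r\}$.

As in \cite{Gas}, H\"older regularity is expressed through Taylor expansions. For $u$ defined on $\Omega\subset S\times\RR$, we write $\|u\|_{C^{1,\alpha}}\le K$ if for every $X'\in\Omega$ there is a linear map $L$ such that $|u(X')|+|L|\le K$ and
\[
|u(Y')-u(X')-L(y'-x')|\le K\rho(X',Y')^{1+\alpha}\qquad\text{for all }Y'\in\Omega .
\]
On the product of a Lipschitz domain and an interval, this norm is equivalent to the usual parabolic one.

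\subsection{Boundaries and reflections}
Following \cite[Section 4]{Gas}, we describe the boundary as a graph. We write $\Gamma\in\Flat_\alpha(\eps)$ if
\[
\Gamma=\{w+\gamma(w)\colon w\in\Gamma_0\cap B_1\}\cap B_1,
\]
where $\gamma\colon\Gamma_0\cap B_1\to\Gamma_0^\perp$ satisfies $\gamma(0)=0$, $\nabla\gamma(0)=0$ and $[\nabla\gamma]_{C^{0,\alpha}}\le\eps$. In particular $|\gamma|,|\nabla\gamma|\le\eps$. We set $\gamma_m=\gamma\cdot\e_m$, and $d\Gamma$ denotes integration with respect to $\Hc^{m-1}\llcorner\Gamma$. The normal spaces $N_p=(T_p\Gamma)^\perp$ satisfy
\begin{equation}\label{eq:gamma}
|N_p-N_q|\le C\eps|p-q|^\alpha,\qquad|N_q(p-q)|\le C\eps|p-q|^{1+\alpha}\qquad\text{for }p,q\in\Gamma .
\end{equation}
The reflection across $q+T_q\Gamma$ is the isometric involution
\[
\sigma_q(y)=y-2N_q(y-q).
\]
Since $\sigma_p(y)-\sigma_q(y)=2(N_q-N_p)(y-q)-2N_p(q-p)$, we have
\begin{equation}\label{eq:tworefl}
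|\sigma_p-\sigma_q|\le C\eps r^{1+\alpha}\quad\text{on }B_r(p),\qquad\text{if }p,q\in\Gamma\text{ and }|p-q|\le r .
\end{equation}
Every $x\in B_{1/4}$ has a nearest point $q\in\Gamma$; if there are several, any of them will do. For every $p\in\Gamma$, the triangle inequality gives
\begin{equation}\label{eq:nearest}
|q-p|\le2|x-p|,\qquad|\sigma_q(x)-p|\le3|x-p| .
\end{equation}

\subsection{Integral Brakke flows with boundary}
The definitions are those of \cite{Whi,Gas}; see \cite{Sim} for rectifiable measures. Given $\Gamma\in\Flat_\alpha(\eps)$, let $\Vc(\Gamma)$ be the class of integer $m$-rectifiable Radon measures $M$ on $B_1$ such that
\begin{equation}\label{eq:firstvar}
\int(\dive_TF+H\cdot F)\,dM=\int\nu\cdot F\,d\Gamma\qquad\text{for all }F\in C^1_c(B_1;\RR^d),
\end{equation}
for some vector fields $H\in L^1_{loc}(M)$ and $\nu$ with $H\perp T$ and $|\nu|\le1$ almost everywhere. Here and below, $T=T_xM$ is the approximate tangent plane. Note that $M(\Gamma)=0$.

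\begin{lemma}\label{lem:perp}
If $M\in\Vc(\Gamma)$, then $N_y\nu(y)=\nu(y)$ for $\Hc^{m-1}$-almost every $y\in\Gamma$.
\end{lemma}

This is due to Allard \cite[\S3.1]{All75} for smooth boundaries and to Bourni \cite[Theorem 3.1]{Bou} for $C^{1,\alpha}$ ones, and it is taken as known in \cite{Whi,Gas}. Since \cite{Bou} assumes more integrability of $H$ than we have, we include the argument in Appendix \ref{app:perp}.

For a family of measures $\{\mu_s\}$ we write $\mu_s(\varphi)=\int\varphi(\cdot,s)\,d\mu_s$.

\begin{definition}
A family $\Mb=\{M_t\}_{t\in[-\Lambda,0]}$ of Radon measures on $B_1$ is an integral Brakke flow with boundary $\Gamma$, in symbols $\Mb\in\BF(\Lambda,\Gamma)$, if $M_t\in\Vc(\Gamma)$ for almost every $t$, the function $1+|H|^2$ is locally integrable with respect to $dM_t\,dt$, and
\begin{equation}\label{eq:brakke}
M_b(\varphi)-M_a(\varphi)\le\int_a^b\!\!\int\big(-\varphi|H|^2+H\cdot\nabla\varphi+\de_s\varphi\big)\,dM_s\,ds
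\end{equation}
whenever $[a,b]\subset[-\Lambda,0]$ and $0\le\varphi\in C^1_c(B_1\times[-\Lambda,0])$.
\end{definition}

When choosing $\varphi$, we do not mention cut-off factors that equal $1$ near the flow for $s\in[a,b]$. The \emph{space-time track} $\Sigma$ is the closure of $\bigcup_t\supp M_t\times\{t\}$, and $\Sigma_t$ is its slice at time $t$. We call $(x,t)$ a \emph{good point} if $M_t\in\Vc(\Gamma)$ and $M_t$ has at $x$ an approximate tangent plane with multiplicity at least one.

\begin{lemma}\label{lem:good}
Every point of $\Sigma\cap(B_1\times(-\Lambda,0])$ is a limit of good points.
\end{lemma}
\begin{proof}
Let $B\subset B_1$ be an open ball and let $J$ be a relatively open interval of $(-\Lambda,0]$ such that $B\times J$ contains no good point. Then $M_s(B)=0$ for almost every $s\in J$. Given $b\in J$, we apply \eqref{eq:brakke} starting from one such time $a<b$ and find $M_b(B)=0$. Hence $B\times J$ does not meet $\Sigma$.
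\end{proof}

\section{Monotonicity properties}\label{sec:mono}

Fix a radial, radially non-increasing function $\chi\in C^\infty_c(B_1;[0,1])$ with $\chi=1$ on $B_{1/2}$. For $X=(x,t)$ and $s<t$, let
\[
\Psi_X(y,s)=\frac{1}{(4\pi(t-s))^{m/2}}\exp\Big(-\frac{|y-x|^2}{4(t-s)}\Big),\qquad
\Psi_{X,r}(y,s)=\Psi_X(y,s)\,\chi^2\Big(\frac{y-x}{r}\Big).
\]
We need two estimates for $\psi=\Psi_{X,r}$ at points $Y=(y,s)$ with $0<t-s\le r^2$. First, with $\rho=\rho(X,Y)$,
\begin{equation}\label{eq:kernel}
\psi+\rho|\nabla\psi|+\rho^2\big(|D^2\psi|+|\de_s\psi|\big)\le C\rho^{-m}.
\end{equation}
Indeed, this holds for $\Psi_X$ by scaling, and $\rho\le2r$ where $\psi\neq0$. Second, for every $m$-plane $T$,
\begin{equation}\label{eq:huisken}
\de_s\psi+T:D^2\psi+\frac{|T^\perp\nabla\psi|^2}{\psi}\le Cr^{-m-2}\exp\Big(-\frac{r^2}{20(t-s)}\Big)\qquad\text{where }\psi>0 .
\end{equation}
Indeed, the left-hand side vanishes for $\Psi_X$ by direct computation. For $\psi=\Psi_X\omega^2$, where $\omega=\chi((\cdot-x)/r)$, it therefore equals $2\nabla\Psi_X\cdot\nabla\omega^2+\Psi_X(T:D^2\omega^2+4|T^\perp\nabla\omega|^2)$, which is zero unless $r/2\le|y-x|\le r$.

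For $q\in\Gamma$ we define the \emph{doubled measures}
\[
M^q_s=M_s+(\sigma_q)_\sharp M_s .
\]

\begin{proposition}[Reflected monotonicity formula]\label{prop:mono}
Let $\Gamma\in\Flat_\alpha(\eps)$ and $\Mb\in\BF(\Lambda,\Gamma)$. Let $X=(x,t)$ with $x\in B_{1/4}$, let $q\in\Gamma$ be nearest to $x$ and set $\mu_s=M_s^q$. Let $0<r\le1/4$ and $[a,b]\subset[-\Lambda,0]$ with $t-r^2<a<b<t$. If $\ell\colon\RR^d\to\RR$ is affine and $\ell\ge0$ on $B_r(x)\cap\supp\mu_s$ for all $s\in[a,b]$, then
\begin{equation}\label{eq:mono}
\mu_b(\ell\,\Psi_{X,r})\le\mu_a(\ell\,\Psi_{X,r})
+Ce^{-\frac{r^2}{20(t-a)}}\sup_{s\in[a,b]}\frac1{r^m}\int_{B_r(x)}\ell\,d\mu_s
+C\eps r^\alpha\sup_{B_r(x)}|\ell| .
\end{equation}
If $B_r(x)\cap\Gamma=\emptyset$, the same is true for $\mu_s=M_s$, without the last term. In both cases, if $X$ is a good point, one may take $b=t$ with $\ell(x)$ as the left-hand side.
\end{proposition}

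\begin{proof}
Let $\psi=\Psi_{X,r}$ and $\sigma=\sigma_q$. By \eqref{eq:nearest} with $p=0$ we have $\sigma(B_r(x))\subset B_1$. Thus, in $B_r(x)$, the family $\{M^q_s\}$ is the sum of two Brakke flows, with boundaries $\Gamma$ and $\sigma(\Gamma)$.

\textbf{Step 1: The interior terms.} We may use $\varphi=\ell\psi$ in \eqref{eq:brakke}. Indeed, for $\kappa>0$ choose a smooth $f\ge0$ with $f(z)=z+\kappa$ for $z\ge0$, test with $f(\ell)\psi$, and let $\kappa\to0$. Set
\[
F=\ell\nabla\psi-\psi\nabla\ell .
\]
Since $\ell$ is affine, $\dive_TF=\ell\,T:D^2\psi$, and therefore
\[
\big(-\varphi|H|^2+H\cdot\nabla\varphi+\de_s\varphi\big)+\big(\dive_TF+H\cdot F\big)
=\ell\,\big(-\psi|H|^2+2H\cdot\nabla\psi+\de_s\psi+T:D^2\psi\big).
\]
The right-hand side vanishes where $\psi=0$. Elsewhere, $H\perp T$ gives $-\psi|H|^2+2H\cdot\nabla\psi\le|T^\perp\nabla\psi|^2/\psi$, so that \eqref{eq:huisken} applies. We integrate over each of the two flows and use \eqref{eq:brakke} and \eqref{eq:firstvar}. This yields \eqref{eq:mono}, with its last term replaced by $-\int_a^b\int G\,d\Gamma\,ds$, where
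\[
G(y,s)=\nu\cdot F(y,s)+\nu^*\cdot F(\sigma(y),s),\qquad\nu^*=\nu-2N_q\nu .
\]
If $\mu_s=M_s$ and $B_r(x)\cap\Gamma=\emptyset$, there is no boundary term.

\textbf{Step 2: The boundary terms almost cancel.} Let $y\in\Gamma$ and $\rho=\rho(X,(y,s))$. By \eqref{eq:nearest}, $|y-q|\le2|y-x|$. Lemma \ref{lem:perp} and \eqref{eq:gamma} give, almost everywhere,
\[
|\nu+\nu^*|=2|(N_y-N_q)\nu|\le C\eps\rho^\alpha,\qquad
|\sigma(y)-y|\le C\eps|y-x|^{1+\alpha}\le\tfrac12|y-x| .
\]
In particular, the segment from $y$ to $\sigma(y)$ has distance at least $|y-x|/2$ from $x$. Let $K=\sup_{B_r(x)}|\ell|$, so that $|\nabla\ell|\le K/r$. By \eqref{eq:kernel}, on that segment we have $|F|\le CK\rho^{-m-1}$ and $|\nabla F|\le CK\rho^{-m-2}$. Hence
\[
|G|\le|\nu+\nu^*|\,|F(y,s)|+|F(\sigma(y),s)-F(y,s)|\le C\eps K\rho^{\alpha-m-1},
\]
and $G=0$ unless $\rho\le3r$. The subset $\{\rho\le R\}$ of $\Gamma\times\RR$ has measure at most $CR^{m+1}$. Summing over dyadic values of $R$, we obtain $\int_a^b\int|G|\,d\Gamma\,ds\le C\eps Kr^\alpha$.

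\textbf{Step 3: Good points.} If $X$ is good, apply \eqref{eq:mono} with $b=t$ and pole $(x,t+\kappa)$, and let $\kappa\searrow0$. On the left-hand side the integrand is non-negative, $\mu_t\ge M_t$, and the heat kernel has integral one over the tangent plane. By the definition of approximate tangent plane, the lower limit of the left-hand side is at least $\ell(x)$.
\end{proof}

\section{Improvement of flatness}\label{sec:IOF}

From now on, $E_0$ and $\Lambda$ are given positive numbers, and we assume that
\begin{equation}\label{eq:A}
\Gamma\in\Flat_\alpha(\eps),\quad\Mb\in\BF(\Lambda,\Gamma),\quad
\Sigma\subset\{(x,t)\colon\dist(x,S^+)\le\eps\},\quad\sup_{t}M_t(B_1)\le E_0 .
\end{equation}
We improve one affine function at a time. A function $\ell$ is called \emph{odd at $p\in\Gamma$} if $\ell\circ\sigma_p=-\ell$; in that case $\ell(p)=0$.

\begin{theorem}[Improvement of flatness]\label{thm:IOF}
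There are a universal $\theta\in(0,1/8]$ and positive constants $\eps_0$ and $r_0\le1/8$, depending also on $E_0$ and $\Lambda$, with the following property. Assume \eqref{eq:A} with $\eps\le\eps_0$. Let $X_0=(x_0,t_0)\in Q_{r_0/2}$ with $t_0\le0$, let $0<r\le r_0/2$ and $\lambda>0$, and let $\ell\colon\RR^d\to\RR$ be an affine function with
\[
|\ell|\le\lambda\quad\text{on }\Sigma\cap Q_r(X_0).
\]
Suppose that one of the following holds:
\begin{itemize}
\item[\rm(I)] $B_r(x_0)\cap\Gamma=\emptyset$;
\item[\rm(B)] $x_0\in\Gamma$, $\ell$ is odd at $x_0$, and $\eps r^{1+\alpha}|\nabla\ell|\le\theta^2\lambda$.
\end{itemize}
Then there is an affine function $\tilde\ell$, odd at $x_0$ in case {\rm(B)}, such that
\[
|\tilde\ell|\le\theta^{1+\alpha}\lambda\quad\text{on }\Sigma\cap Q_{\theta r}(X_0),\qquad
|\tilde\ell-\ell|\le\lambda/\theta\quad\text{on }B_r(x_0).
\]
\end{theorem}

\subsection{Preliminaries: the density of the doubled flow}

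\begin{proposition}[Density bound]\label{prop:density}
For every $\delta\in(0,1)$, $E_0$ and $\Lambda$ there are positive constants $\eps_0$ and $r_0\le\min\{1/8,\sqrt\Lambda/2\}$ with the following property. Assume \eqref{eq:A} with $\eps\le\eps_0$. Let $x\in B_{r_0}$, let $q\in\Gamma$ be nearest to $x$, and let $s\in(-r_0^2,0]$. Then
\begin{align}
M^q_s(\Psi_{(x,t),r})&\le1+\delta&&\text{for }s<t<r_0^2\text{ and }0<r\le1/4,\label{eq:density}\\
M_s(B_r(x))&\le Cr^m&&\text{for }0<r<r_0,\label{eq:mass}
\end{align}
where $C$ depends only on $m$.
\end{proposition}

\begin{proof}
Restricting the flow to a shorter time interval, we may assume that $\Lambda\le1/32$ and that $\Lambda$ is as small as we wish in terms of $\delta$ and $E_0$.

\textbf{Step 1: At one time the density is at most about $1/2$.} Fix $\zeta\in C_c^\infty(B_1;[0,1])$ with $\zeta=1$ on $B_{1/2}$. We use $\zeta^2$ in \eqref{eq:brakke}. Since $H\cdot\nabla\zeta^2\le\frac12\zeta^2|H|^2+2|\nabla\zeta|^2$, we get $\int_{-\Lambda}^0\int\zeta^2|H|^2\,dM_s\,ds\le CE_0$. So there is $a\in(-\Lambda,-\Lambda/2)$ such that
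\[
M_a\in\Vc(\Gamma),\qquad\int\zeta^2|H|^2\,dM_a\le C_* .
\]
Next we use $F=\zeta^2S^\perp y$ in \eqref{eq:firstvar}. Since $|S^\perp y|\le\eps$ on $\Gamma\cup\supp M_a$ and $|T-S|^2=2\,T:S^\perp$, we get
\[
\int\zeta^2|T-S|^2\,dM_a\le C_*\eps .
\]
Now let $\psi=\Psi_{(0,0),1/4}(\cdot,a)$ and $g(y)=\int_0^\infty\psi(y+z\e_m)\,dz$. Then $\de_mg=-\psi$ and $|g|+|\nabla g|\le C_*$. The half-space $\{y_m\ge-\eps\}$ contains $\Gamma\cup\supp M_a$, and it meets $\supp g$ only inside $B_{1/2}$. We may therefore use $F=-g\,\e_m$ in \eqref{eq:firstvar}. We have $|\dive_TF-\psi|\le C_*|T-S|$ and, because $H\perp T$, also $|H\cdot F|\le C_*|H||T-S|$. As $|\nu|\le1$, it follows that
\[
\int\psi\,dM_a\le\int g\,d\Gamma+C_*\int_{B_{1/2}}(1+|H|)\,|T-S|\,dM_a\le\int_{\Gamma_0}g\,d\Hc^{m-1}+C_*\sqrt\eps ,
\]
where we used the area formula and the Cauchy--Schwarz inequality. The last integral equals $\int_{S^+}\psi\,d\Hc^m\le1/2$.

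\textbf{Step 2: Propagation.} Let $r_0\le\sqrt\Lambda/2$ and $X=(x,t)\in Q_{r_0}$. Then $\Lambda/4\le t-a<2\Lambda$, and $|\sigma_q(x)|\le3r_0$ by \eqref{eq:nearest}. By \eqref{eq:kernel} and Step 1,
\[
M_a^q(\Psi_{X,1/4})=M_a(\Psi_{(x,t),1/4})+M_a(\Psi_{(\sigma_q(x),t),1/4})\le1+C_*(\sqrt\eps+r_0).
\]
Proposition \ref{prop:mono} with $\ell=1$ now gives
\[
M_s^q(\Psi_{X,1/4})\le1+C_*(\sqrt\eps+r_0)+CE_0e^{-1/(640\Lambda)} .
\]
This is at most $1+\delta$ if we choose first $\Lambda$, and then $\eps_0$ and $r_0$, small enough. Since $\Psi_{X,r}$ is non-decreasing in $r$, \eqref{eq:density} follows. For \eqref{eq:mass}, take $t=s+r^2$ and note that $\Psi_{X,1/4}(\cdot,s)\ge cr^{-m}$ on $B_r(x)$.
\end{proof}

\subsection{Proof of the improvement of flatness}

\begin{proof}[Proof of Theorem \ref{thm:IOF}]
In this proof the constants $C$ do not depend on $\theta$, which is chosen small at the end. Define $\tau$ by $\tau^{m+2}=\theta^{(1-\alpha)/2}$. For small $\theta$ we have
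\[
2\theta\le\tau\le1/4,\qquad e^{-1/(160\tau^2)}\le\theta^2 .
\]
Let $\eps_0\le\theta^2$ and $r_0$ be given by Proposition \ref{prop:density} with $\delta=\theta^2$. Set $a=t_0-\tau^2r^2$, so that $\tau^2r^2/2\le t-a\le2\tau^2r^2$ for $(x,t)\in Q_{\theta r}(X_0)$.

\textbf{Step 1: The Gaussian average.} Let $\bar\mu=M_a$ in case (I) and $\bar\mu=M_a^{x_0}$ in case (B), and define
\[
h(X)=\int\ell\,\Psi_{X,r/2}(\cdot,a)\,d\bar\mu\qquad\text{for }X\in Q_{\theta r}(X_0).
\]
In both cases $|\ell|\le\lambda$ on $B_r(x_0)\cap\supp\bar\mu$, and $\bar\mu(B_r(x_0))\le Cr^m$ by \eqref{eq:mass}. Differentiating under the integral sign and using \eqref{eq:kernel}, we find
\begin{equation}\label{eq:hbounds}
|h|+r|\nabla h|+r^2|D^2h|+r^2|\de_th|\le C\tau^{-m-2}\lambda .
\end{equation}
In case (B) the function $h(\cdot,t)$ is odd at $x_0$, because $\ell$ is odd, the kernel is radial and $\bar\mu$ is invariant under $\sigma_{x_0}$.

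\textbf{Step 2: The approximate mean value formula.} We claim that
\begin{equation}\label{eq:meanvalue}
|\ell(x)-h(X)|\le C\tau^{-m-2}\theta^2\lambda\qquad\text{for all }X=(x,t)\in\Sigma\cap Q_{\theta r}(X_0).
\end{equation}
By Lemma \ref{lem:good} we may assume that $X$ is good. Let $\psi=\Psi_{X,r/2}$ and let $q\in\Gamma$ be nearest to $x$. Set $\mu_s=M_s$ in case (I) and $\mu_s=M_s^q$ in case (B).

The ball $B_{r/2}(x)$ lies in $B_r(x_0)$. In case (B), so do its images under $\sigma_{x_0}$ and $\sigma_q$, by \eqref{eq:nearest}; moreover, \eqref{eq:tworefl} gives
\begin{equation}\label{eq:change}
|\nabla\ell|\,|\sigma_q-\sigma_{x_0}|\le C\theta^2\lambda\le\lambda\qquad\text{on }B_r(x_0),
\end{equation}
and thus $|\ell\circ\sigma_q|\le|\ell|+\lambda$ there. In both cases, therefore, $|\ell|\le2\lambda$ on $B_{r/2}(x)\cap\supp\mu_s$ for all $s\in[a,t]$.

We apply Proposition \ref{prop:mono} at $X$, with radius $r/2$, to the two weights $2\lambda\pm\ell$. By \eqref{eq:mass}, the first error term in \eqref{eq:mono} is at most $Ce^{-1/(160\tau^2)}\lambda\le C\theta^2\lambda$. The second one occurs only in case (B), where it is at most $C\eps r^\alpha(2\lambda+r|\nabla\ell|)\le C\theta^2\lambda$. Since $\mu_a(\psi)\le1+\theta^2$ by \eqref{eq:density}, we obtain
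\[
2\lambda\pm\ell(x)\le2\lambda(1+\theta^2)\pm\mu_a(\ell\psi)+C\theta^2\lambda ,
\]
that is, $|\ell(x)-\mu_a(\ell\psi)|\le C\theta^2\lambda$.

In case (I) we have $\mu_a(\ell\psi)=h(X)$, and the claim is proved. In case (B) we have $|\ell|\le r|\nabla\ell|$ on $B_r(x_0)$, so by \eqref{eq:kernel} the function $f=\ell\,\psi(\cdot,a)$ has Lipschitz constant at most $C\tau^{-m-1}r^{-m}|\nabla\ell|$. Then \eqref{eq:change} and \eqref{eq:mass} yield
\[
|\mu_a(\ell\psi)-h(X)|\le\int_{B_r(x_0)}|f\circ\sigma_q-f\circ\sigma_{x_0}|\,dM_a\le C\tau^{-m-1}\theta^2\lambda ,
\]
and \eqref{eq:meanvalue} follows again.

\textbf{Step 3: Taylor expansion.} Let $P(x)=h(X_0)+\nabla h(X_0)\cdot(x-x_0)$ and $\tilde\ell=\ell-P$. In case (B), $P$ is odd at $x_0$ because $h(\cdot,t_0)$ is, and hence so is $\tilde\ell$. By \eqref{eq:meanvalue} and \eqref{eq:hbounds}, on $\Sigma\cap Q_{\theta r}(X_0)$ we have
\[
|\tilde\ell|\le|\ell-h|+|h-P|\le C\tau^{-m-2}\theta^2\lambda=C\theta^{(1-\alpha)/2}\,\theta^{1+\alpha}\lambda .
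\]
Also, $|P|\le C\theta^{-(1-\alpha)/2}\lambda$ on $B_r(x_0)$. Both conclusions follow for a small universal $\theta$.
\end{proof}

\section{\texorpdfstring{$C^{1,\alpha}$}{C1,alpha} regularity}\label{sec:final}

We can now state the main theorem in full.

\begin{theorem}[$C^{1,\alpha}$ regularity]\label{thm:final}
For every $E_0,\Lambda>0$ and $\alpha\in(0,1)$ there are positive constants $\eps_*$, $\eta$ and $C_*$ with the following property. Let $\eps\le\eps_*$, $\Gamma\in\Flat_\alpha(\eps)$ and $\Mb\in\BF(\Lambda,\Gamma)$ satisfy
\[
(0,0)\in\Sigma,\qquad\Sigma\subset\{(x,t)\colon\dist(x,S^+)\le\eps\},\qquad\sup_{t\in[-\Lambda,0]}M_t(B_1)\le E_0 .
\]
Set $D=\{x'\in B^m_\eta\colon x_m\ge\gamma_m(x'')\}$ and $I=(-\eta^2,0]$. Then there is $u\colon D\times I\to S^\perp$ such that
\[
\Sigma\cap(\Cyl_\eta\times I)=\graph u,\qquad\|u\|_{C^{1,\alpha}}\le C_*\eps .
\]
For every $t\in I$, the boundary of the manifold $\Sigma_t\cap\Cyl_\eta$ is $\Gamma\cap\Cyl_\eta$. If moreover $t<0$, then $\Sigma_t\cap\Cyl_\eta=\supp M_t\cap\Cyl_\eta$.
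\end{theorem}

\begin{remark}
Since $B_\eta\subset\Cyl_\eta$, this contains \cite[Theorem 7.1]{Gas}, for any choice of $\Lambda$ and with $\beta=\alpha$. The exponent is optimal, because $\Gamma$ is only $C^{1,\alpha}$. The last assertion may fail at $t=0$, since \eqref{eq:brakke} allows $M_0$ to be replaced by any smaller measure.
\end{remark}

We first iterate Theorem \ref{thm:IOF}, whose constants $\theta$ and $r_0$ are fixed from now on.

\begin{proposition}[Iteration]\label{prop:iter}
Assume \eqref{eq:A}, with $\eps$ small depending on $E_0$ and $\Lambda$. Let $X=(x,t)\in Q_{r_0/4}$ with $t\le0$, and suppose that $x\in\Gamma$ or $X\in\Sigma$. Then there is a linear map $L_X\colon S\to S^\perp$ with $|L_X|\le C_*\eps$ such that
\begin{equation}\label{eq:expansion}
|S^\perp(y-x)-L_X(y'-x')|\le C_*\eps\,\rho(X,Y)^{1+\alpha}\qquad\text{for all }Y\in\Sigma .
\end{equation}
\end{proposition}

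\begin{proof}
\textbf{Step 1: The scheme.} Let $X_0$ and $r$ be as in Theorem \ref{thm:IOF}, and let $\ell_0$ be an affine function such that, for some $A>0$,
\begin{equation}\label{eq:start}
|\ell_0(y)|\le A\,(r+\rho(X_0,Y))^{1+\alpha}\qquad\text{for all }Y\in\Sigma .
\end{equation}
Set $R_k=\theta^kr$ and $\lambda_k=A(3R_k)^{1+\alpha}$. As long as (I) or (B) holds, Theorem \ref{thm:IOF} produces affine functions $\ell_k$ with
\[
|\ell_k|\le\lambda_k\ \text{ on }\Sigma\cap Q_{R_k}(X_0),\qquad|\ell_{k+1}-\ell_k|\le C\lambda_k\ \text{ on }B_{R_k}(x_0).
\]
In particular $|\nabla\ell_{k+1}-\nabla\ell_k|\le CAR_k^\alpha$, so that
\begin{equation}\label{eq:slopes}
|\nabla\ell_k-\nabla\ell_0|\le CA .
\end{equation}
If the process never stops, the $\ell_k$ converge to an affine function $\ell_\infty$, and $|\ell_\infty(y)-\ell_k(y)|\le CAR_k^\alpha(R_k+|y-x_0|)$ for all $y$ and $k$. It follows that
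\begin{equation}\label{eq:end}
|\ell_\infty(y)|\le CA\,\rho(X_0,Y)^{1+\alpha}\qquad\text{for all }Y\in\Sigma .
\end{equation}
To see this, use $k=0$ and \eqref{eq:start} if $\rho(X_0,Y)\ge r$, let $k\to\infty$ if $Y=X_0$, and otherwise choose $k$ with $R_{k+1}\le\rho(X_0,Y)<R_k$.

\textbf{Step 2: Boundary points.} Fix $j\in\{m+1,\dots,d\}$. Let $p\in\Gamma$ be nearest to $x$, so that $(p,t)\in Q_{r_0/2}$. We take
\[
X_0=(p,t),\qquad r=r_0/2,\qquad\ell_0(y)=\e_j\cdot N_p(y-p).
\]
Then $\ell_0$ is odd at $p$, $|\nabla\ell_0-\e_j|\le C\eps$, and $|\ell_0|\le C\eps$ on $\Sigma$. So \eqref{eq:start} holds with $A=C_*\eps$, and we may assume that $A\ge2\theta^{-2}\eps$. If $\eps$ is small, \eqref{eq:slopes} gives $|\nabla\ell_k|\le2$, so that (B) holds at every step. The limit, which we call $\ell^p$, satisfies $\ell^p(p)=0$, $|\nabla\ell^p-\e_j|\le C_*\eps$ and \eqref{eq:end}.

\textbf{Step 3: Interior points.} If $x\notin\Gamma$, we run the scheme once more, with
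\[
X_0=X,\qquad r=|x-p|,\qquad\ell_0=\ell^p .
\]
By Step 2 and the triangle inequality, \eqref{eq:start} holds with $A=C_*\eps$. Now (I) holds at every step. The limit vanishes at $x$, by \eqref{eq:end} with $Y=X\in\Sigma$.

In either case we have found a vector $v_j$ with $|v_j-\e_j|\le C_*\eps$ and $|v_j\cdot(y-x)|\le C_*\eps\,\rho(X,Y)^{1+\alpha}$ for all $Y\in\Sigma$. The linear map $w\mapsto\sum_{j>m}(v_j\cdot w)\e_j$ is $C_*\eps$-close to $S^\perp$. Composing it with the inverse of its restriction to $S^\perp$, we obtain a map of the form $w\mapsto S^\perp w-L_Xw'$, and \eqref{eq:expansion} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:final}]
Let $\eta=r_0/8$ and $\eps_*\le\eta/4$. The sets $\Sigma^\eta=\Sigma\cap(\Cyl_\eta\times I)$ and $(\Gamma\cap\Cyl_\eta)\times I$ are then contained in $Q_{r_0/4}$.

\textbf{Step 1: $\Sigma^\eta$ is a graph.} Let $X$ belong to either of these sets and let $Y\in\Sigma^\eta$. If $\eps_*$ is small, \eqref{eq:expansion} gives $|S^\perp(y-x)|\le\frac12\rho(X,Y)$, whence
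\begin{equation}\label{eq:lip}
|S^\perp(y-x)|\le\rho(X',Y'),\qquad\rho(X,Y)\le2\rho(X',Y').
\end{equation}
Thus $\Sigma^\eta$ is the graph of a function $u$ over its projection $\Omega$, which is relatively closed in $B^m_\eta\times I$. By \eqref{eq:expansion} and \eqref{eq:lip}, $\|u\|_{C^{1,\alpha}}\le C_*\eps$. Moreover, \eqref{eq:lip} shows that a point of $\Sigma_t\cap\Cyl_\eta$ which projects to $S(\Gamma)$ belongs to $\Gamma$. It remains to identify $\Omega$.

\textbf{Step 2: Holes spread instantly.} The set $B_\eta^m\setminus S(\Gamma)$ is the union of the open sets
\[
U_\pm=\{x'\in B^m_\eta\colon\pm(x_m-\gamma_m(x''))>0\},
\]
which are connected, being star-shaped with respect to $\pm\frac\eta2\e_m$. Let $U$ be one of them and let $a<b$ belong to $I$. We claim that
\begin{equation}\label{eq:holes}
U\not\subset S(\supp M_a)\quad\Longrightarrow\quad M_b(\{x\colon x'\in U\})=0 .
\end{equation}
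We use the classical barrier for the parabolic strong maximum principle. Take a smooth path $z\colon[a,b]\to U$ from a point outside $S(\supp M_a)$ to an arbitrary point of $U$. Choose $R>0$ so that $B^m_{2R}(z(s))\subset U$ for all $s$ and $B^m_R(z(a))$ does not meet $S(\supp M_a)$. Let
\[
w(x,s)=R^2-|x'-z(s)|^2,\qquad\varphi=e^{-Ks}\max\{w,0\}^3 .
\]
By \eqref{eq:lip}, every approximate tangent plane $T$ of $M_s$ in $\Cyl_\eta$ is a graph over $S$ of slope at most $1$. Since $\nabla w\in S$, this gives $|T\nabla w|^2\ge\frac12|\nabla w|^2=2(R^2-w)$. On $\{w>0\}$ we also have $\de_sw-T:D^2w\le K_0$, for some $K_0$ depending on the path. On this set, therefore,
\begin{align*}
\de_s\varphi-T:D^2\varphi&=e^{-Ks}\big(-Kw^3+3w^2(\de_sw-T:D^2w)-6w|T\nabla w|^2\big)\\
&\le e^{-Ks}\,w\,\big(-Kw^2+(3K_0+12)w-12R^2\big)\le0,
\end{align*}
provided $K$ is large. As $\varphi$ vanishes near $\Gamma$, \eqref{eq:brakke} and \eqref{eq:firstvar} with $F=\nabla\varphi$ yield
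\[
M_b(\varphi)\le M_a(\varphi)+\int_a^b\!\!\int(\de_s\varphi-T:D^2\varphi)\,dM_s\,ds\le0 .
\]
So $M_b$ has no mass over $B^m_R(z(b))$, which proves \eqref{eq:holes}.

\textbf{Step 3: Conclusion.} Since $x_m\ge-\eps$ on $\Sigma$, the point $-\frac\eta2\e_m\in U_-$ never belongs to $S(\supp M_a)$. By \eqref{eq:holes}, the flow has no mass over $U_-$ at any time in $I$. Hence $\Omega\subset D\times I$.

Suppose that $U_+\not\subset S(\supp M_a)$ for some $a\in I$ with $a<0$. By \eqref{eq:holes} and Step 1, $M_b\llcorner\Cyl_\eta$ is concentrated on $\Gamma$ for every $b\in(a,0]$, so it vanishes whenever $M_b\in\Vc(\Gamma)$. Then $\Cyl_\eta\times(a,0]$ contains no good point. This contradicts Lemma \ref{lem:good}, because $(0,0)\in\Sigma$.

Taking closures, we conclude that $D\subset S(\supp M_t)$ for every $t\in I$ with $t<0$, and that $\Omega=D\times I$. The assertions on the boundary of $\Sigma_t$ and on $\supp M_t$ now follow from Step 1.
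\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:perp}}\label{app:perp}

We follow the argument of \cite[\S3.1]{All75} and \cite[Theorem 3.1]{Bou}. We work in a small ball $W$ centered at a point of $\Gamma$, and constants may depend on $M$ and $W$.

Whitney's extension theorem \cite[Chapter VI, Theorem 4]{Ste} states that values and first derivatives prescribed on a compact set extend to a $C^{1,\alpha}$ function on $\RR^d$, provided they satisfy the Taylor estimates of such a function. For the values $0$ and the derivatives $N_p$ on $\Gamma$, these estimates are \eqref{eq:gamma}. So there is $Z\in C^{1,\alpha}(\RR^d;\RR^d)$ with $Z(p)=0$ and $\nabla Z(p)=N_p$ for all $p\in\Gamma$ near $W$.

Let $x\in W$ and let $q\in\Gamma$ be nearest to $x$. Then $Z(x)=x-q+O(|x-q|^{1+\alpha})$, so $|Z|$ is comparable to the distance from $\Gamma$, and $\nabla Z(x)=N_q+O(|Z|^\alpha)$. Every $m$-plane $T$ satisfies $T:N_q\ge m-(m-1)=1$. Hence
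\begin{equation}\label{eq:Z}
\dive_TZ\ge1-C|Z|^\alpha,\qquad\big|\nabla\tfrac12|Z|^2-Z\big|+|N_qZ-Z|\le C|Z|^{1+\alpha}.
\end{equation}
For $r\in(0,1)$ let $R=(|Z|^2+r^2)^{1/2}$. For $\kappa\in[0,1)$, \eqref{eq:Z} gives
\[
\dive_T(R^{\kappa-1}Z)\ge R^{\kappa-1}\Big(1-(1-\kappa)\frac{|TZ|^2}{R^2}-C|Z|^\alpha\Big).
\]
We add the cases $\kappa=0$ and $\kappa=\alpha/2$. If $W$ is small, the second absorbs the error in the first, and
\[
\dive_T\big((R^{-1}+R^{\alpha/2-1})Z\big)\ge\frac{r^2+|T^\perp Z|^2}{R^3}.
\]
This vector field is bounded uniformly in $r$. Multiplying it by a cut-off function and using \eqref{eq:firstvar}, we see that the integral of the right-hand side over a smaller concentric ball $W'$ is bounded uniformly in $r$. With $W_r=W'\cap\{|Z|<r\}$, we deduce that
\[
M(W_r)\le Cr,\qquad\int_{W'}\frac{|T^\perp Z|^2}{|Z|^3}\,dM<\infty,\qquad
\lim_{r\to0}\frac1r\int_{W_r}\frac{|T^\perp Z|}{|Z|}\,dM=0 .
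\]
Here the second fact follows from Fatou's lemma, and the third from the first two by the Cauchy--Schwarz inequality.

Finally, let $\xi\in C_c^1(W';\RR^d)$ and use $F=\chi(Z/r)\,\xi$ in \eqref{eq:firstvar}, with $\chi$ as in Section \ref{sec:mono}. We have $F=\xi$ on $\Gamma$, and the integrals with respect to $M$ in which $\chi$ is not differentiated vanish as $r\to0$. By \eqref{eq:Z}, $\big|T\nabla|Z|\cdot\xi\big|\le|N_q\xi|+C|\xi|\big(|Z|^\alpha+|T^\perp Z|/|Z|\big)$. Therefore
\[
\Big|\int\nu\cdot\xi\,d\Gamma\Big|\le\limsup_{r\to0}\frac Cr\int_{W_r}\big|T\nabla|Z|\cdot\xi\big|\,dM\le C\sup_{p\in\Gamma}|N_p\xi(p)|,
\]
with $C$ independent of $\xi$. By approximation, the inequality between the first and last terms holds for all $\xi\in C_c(W';\RR^d)$. Choosing $\xi$ tangent to $\Gamma$ proves the lemma.\qed

\begin{thebibliography}{99}

\bibitem{All72} W. K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. (2) 95 (1972), 417--491.

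\bibitem{All75} W. K. Allard, \emph{On the first variation of a varifold: boundary behavior}, Ann. of Math. (2) 101 (1975), 418--446.

\bibitem{Bou} T. Bourni, \emph{Allard-type boundary regularity for $C^{1,\alpha}$ boundaries}, Adv. Calc. Var. 9 (2016), 143--161; arXiv:1008.4728.

\bibitem{Bra} K. A. Brakke, \emph{The motion of a surface by its mean curvature}, Mathematical Notes 20, Princeton University Press, 1978.

\bibitem{DGS} G. De Philippis, C. Gasparetto and F. Schulze, \emph{A short proof of Allard's and Brakke's regularity theorems}, Int. Math. Res. Not. IMRN 2024, no. 9, 7594--7613.

\bibitem{Eck} K. Ecker, \emph{Regularity theory for mean curvature flow}, Birkh\"auser, 2004.

\bibitem{EH} K. Ecker and G. Huisken, \emph{Mean curvature evolution of entire graphs}, Ann. of Math. (2) 130 (1989), 453--471.

\bibitem{Ede} N. Edelen, \emph{The free-boundary Brakke flow}, J. Reine Angew. Math. 758 (2020), 95--137.

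\bibitem{Gas} C. Gasparetto, \emph{Epsilon-regularity for the Brakke flow with boundary}, Anal. PDE 18 (2025), no. 4, 857--894. Numbering as in arXiv:2206.08830.

\bibitem{GJ} M. Gr\"uter and J. Jost, \emph{Allard type regularity results for varifolds with free boundaries}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 13 (1986), 129--169.

\bibitem{Hui} G. Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. 31 (1990), 285--299.

\bibitem{KT} K. Kasai and Y. Tonegawa, \emph{A general regularity theory for weak mean curvature flow}, Calc. Var. Partial Differential Equations 50 (2014), 1--68.

\bibitem{Sav} O. Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations 32 (2007), 557--578.

\bibitem{Sim} L. Simon, \emph{Lectures on geometric measure theory}, Proc. Centre Math. Anal. 3, Australian National University, 1983.

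\bibitem{Ste} E. M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\bibitem{ST} S. Stuvard and Y. Tonegawa, \emph{End-time regularity theorem for Brakke flows}, arXiv:2212.07727.

\bibitem{Wan} Y. Wang, \emph{Small perturbation solutions for parabolic equations}, Indiana Univ. Math. J. 62 (2013), 671--697.

\bibitem{Whi} B. White, \emph{Mean curvature flow with boundary}, Ars Inven. Anal. (2021), Paper No. 4, 43 pp.

\end{thebibliography}
\end{document}
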